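\documentclass[a4paper,10pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=25truemm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\dv}{div}

\title[A short proof of regularity for Bingham problems]{A short proof of $H^2$-regularity for Bingham problems\\ with perfect slip boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fukao and Kashiwabara proved that the velocity of a stationary Bingham--Stokes flow, in the pseudo-stress formulation, is in $H^2$ up to the boundary when the fluid slips perfectly and the yield stress belongs to $H^1_0$.
We give a short proof under the same hypotheses.
The variational inequality is tested once, with the Stokes resolvent applied to its own solution.
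This suffices because, under the slip condition, the Stokes operator differs from $-\Delta$ by an explicit operator of order one.
The boundary is not flattened, the pressure of the Bingham flow never appears, and the only regularity theory quoted is that of the scalar Laplacian.
The same key inequality, used in a Galerkin scheme, also gives both of their theorems on the non-stationary Bingham--Navier--Stokes problem.
\end{abstract}
\maketitle

\section{Introduction}
A Bingham material stays rigid while the stress in it is below a given level, the yield stress, and flows once that level is passed.
Its constitutive law is singular at the transition.
This makes second derivatives of the velocity hard to control, above all near a wall.

Throughout, $\Omega$ is a bounded $C^{3,1}$-domain of $\mathbb R^d$, $d = 2, 3$, with boundary $\Gamma$ and outer unit normal $\bm n$.
Given a viscosity $\nu > 0$, a force $\bm f$ and a yield stress $g \ge 0$, the \emph{stationary Bingham--Stokes} problem asks for a velocity $\bm u$, a pressure $p$ and a deviatoric stress $\bm T^D$ with
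\begin{align}
	&-\dv \bm T^D + \nabla p = \bm f, \quad \dv \bm u = 0 \quad\text{in } \Omega, \label{eq:momentum} \\
	&\bm T^D = \nu\nabla\bm u + g\frac{\nabla\bm u}{|\nabla\bm u|} \ \text{ where } \nabla\bm u \ne \bm O, \qquad |\bm T^D| \le g \ \text{ where } \nabla\bm u = \bm O, \label{eq:law} \\
	&\bm u\cdot\bm n = 0, \quad (\bm T^D\bm n)_\tau = \bm 0 \quad\text{on } \Gamma. \label{eq:slip}
\end{align}
Here $(\nabla\bm u)_{ij} = \partial_j u_i$, matrices carry the Frobenius norm, and $\bm a_\tau = \bm a - (\bm a\cdot\bm n)\bm n$.
Condition \eqref{eq:slip} is called perfect slip.
In the \emph{non-stationary Bingham--Navier--Stokes} problem one adds $\partial_t\bm u + (\bm u\cdot\nabla)\bm u$ to the left-hand side of the first equation and prescribes $\bm u(0) = \bm u_0$.

We begin with the stationary case, where solvability in $\bm H^1(\Omega)$ is classical \cite{DL}.
Brezis \cite[Theorem 15]{Bre} obtained $H^2$-regularity for the scalar problem of flow in a pipe, and Fuchs and Seregin \cite{FS} treated incompressible flows in the interior.
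Fukao and Kashiwabara \cite[Theorem 3.1 and Corollary 3.1]{FK} reached the boundary.
For $g \in H^1_0(\Omega)$ they proved
\begin{equation} \label{eq:goal}
	\|\bm u\|_{H^2} \le C(\|\bm f\|_{L^2} + \|g\|_{H^1}),
\end{equation}
both for \eqref{eq:momentum}--\eqref{eq:slip} and, uniformly, for its regularization.
Theirs is the only earlier proof known to us.
It flattens the boundary, changes frame, and takes tangential difference quotients of the velocity and the pressure.
The normal derivatives are then estimated twice.
The first bound depends on the regularization.
The second, uniform one needs an $H^3$-approximation by linear Stokes flows and an estimate for the trace of the pressure.

Our purpose is to prove \eqref{eq:goal} without these steps.
Let $A$ be the Stokes operator with the slip condition.
We test the variational inequality with $\bm v = (I + \delta A)^{-1}\bm u$, which is solenoidal, so that $p$ drops out.
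The viscous term produces $\|A\bm v\|_{L^2}^2$.
If $A$ were $-\Delta$, the top-order part of the yield term would have a good sign, by convexity.
The error in this replacement is harmless because of the formula
\begin{equation} \label{eq:formula}
	A\bm v = -\Delta\bm v + QR\bm v,
\end{equation}
in which $Q$ is the projection onto gradients and $R$ is an explicit first-order differential operator.
We derive \eqref{eq:formula} for weak solutions, so it also yields the $H^2$-regularity of the linear Stokes problem, which we therefore need not quote.

The ingredients have the following precedents.
Testing a variational inequality with a resolvent is the method of Brezis and Stampacchia \cite{BS}, and it is how \cite{Bre} handles the scalar Bingham problem.
Bouchut, Carstensen and Ern \cite{BCE} extended the lemma of Brezis and obtained, among other things, interior regularity for the inviscid vector model.
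The good sign obtained by testing with $-\Delta\bm v$ is familiar from periodic non-Newtonian flows \cite{MNRR}.
For Navier's slip condition it is known that $A + \Delta$ is of lower order.
See Chen and Qian \cite[Section 4]{CQ}, and Hoang \cite{Hoa} and Miura \cite{Miu}, whose transfer of the curvature term from $\Gamma$ into $\Omega$ is the counterpart of our operator $R$.
Linear $H^2$-regularity under Navier's condition is proved in \cite{BdV}.
What we add is the direct derivation of \eqref{eq:formula} at the $H^1$ level, and the observation that it carries the resolvent method up to the boundary in spite of the divergence constraint.

Section \ref{sec:evolution} concerns the non-stationary problem.
Its strong solvability was obtained in \cite[Theorems 4.1 and 4.2]{FK} through truncation of the convection term, maximal monotone operators and time discretization.
Kashiwabara \cite{Kas} later removed the truncation when $g$ is independent of time, taking \eqref{eq:goal} as an input.
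We recover both theorems, with time-dependent $g$, from the usual Galerkin construction of strong Navier--Stokes solutions (cf.\ \cite{CF}).

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $\|\cdot\|_{H^m}$ for the norm of $H^m(\Omega)$, whether the values are scalars, vectors or tensors.
Spaces of vector fields are set in boldface.
Repeated indices are summed.
Unless stated otherwise, constants $C$ depend only on $\Omega$, and in Section \ref{sec:evolution} also on $\nu$.

\section{Weak formulations for the stationary problem}
Dividing $\bm f$, $g$ and $p$ by $\nu$, we take $\nu = 1$ until Section \ref{sec:evolution}.
Set
\begin{align*}
	\bm V &= \{\bm v \in \bm H^1(\Omega) \mid \bm v\cdot\bm n = 0 \text{ on } \Gamma\}, \qquad \bm V_\sigma = \{\bm v \in \bm V \mid \dv\bm v = 0\}, \\
	\bm H_\sigma &= \{\bm v \in \bm L^2(\Omega) \mid (\bm v, \nabla\phi) = 0 \ \ \forall \phi \in H^1(\Omega)\},
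\end{align*}
so that $\bm V_\sigma = \bm H^1(\Omega)\cap\bm H_\sigma$.
Taking $\phi = x_i$ shows that elements of $\bm H_\sigma$ have mean zero.
Hence $\|\bm v\|_{H^1} \le C\|\nabla\bm v\|$ on $\bm V_\sigma$.

For $\epsilon \ge 0$ and a matrix $\bm X$, put $|\bm X|_\epsilon = \sqrt{|\bm X|^2 + \epsilon^2}$.
When $\epsilon > 0$, this convex function is smooth, with gradient $\bm\beta_\epsilon(\bm X) = \bm X/|\bm X|_\epsilon$ and bounded Hessian $\bm\beta_\epsilon'$, and
\begin{equation} \label{eq:beta}
	|\bm\beta_\epsilon(\bm X)| \le 1, \qquad \big(\bm\beta_\epsilon'(\bm X)\bm Y\big) : \bm Y \ge 0 \qquad \forall \bm X, \bm Y \in \mathbb R^{d\times d}.
\end{equation}
Let $\bm f \in \bm L^2(\Omega)$, $0 \le g \in L^2(\Omega)$ and $j_\epsilon(\bm v) = (g, |\nabla\bm v|_\epsilon)$.
The functional $\frac12\|\nabla\bm v\|^2 + j_\epsilon(\bm v) - (\bm f, \bm v)$ is continuous, strictly convex and coercive on $\bm V_\sigma$.
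Its minimizer is the unique solution $\bm u_\epsilon \in \bm V_\sigma$ of
\begin{equation} \label{eq:VI}
	(\nabla\bm u_\epsilon, \nabla(\bm v - \bm u_\epsilon)) + j_\epsilon(\bm v) - j_\epsilon(\bm u_\epsilon) \ge (\bm f, \bm v - \bm u_\epsilon) \qquad \forall \bm v \in \bm V_\sigma.
\end{equation}
For $\epsilon = 0$ this is the weak form of \eqref{eq:momentum}--\eqref{eq:slip}.
For $\epsilon > 0$ it is the regularized problem of \cite{FK}.

Next we list the regularity results that we quote.
Let $\phi \in H^1(\Omega)$ be a scalar function with $\Delta\phi \in L^2(\Omega)$.
Its normal derivative $\partial_n\phi \in H^{-1/2}(\Gamma)$ is defined by $\langle\partial_n\phi, \eta\rangle = (\nabla\phi, \nabla\eta) + (\Delta\phi, \eta)$ for $\eta \in H^1(\Omega)$.
This definition gives the product rule $\partial_n(\zeta\phi) = \zeta\partial_n\phi + \phi\,\partial_n\zeta$ for $\zeta \in C^2(\overline\Omega)$.
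The following facts are classical; see \cite[Chapter 2]{Gri} and \cite[Section 6.3]{Eva}.
\begin{itemize}
	\item[(L1)] If $\phi \in H^1_0(\Omega)$, then $\phi \in H^2(\Omega)$ and $\|\phi\|_{H^2} \le C\|\Delta\phi\|$.
	\item[(L2)] If $\partial_n\phi \in H^{1/2}(\Gamma)$, then $\phi \in H^2(\Omega)$ and $\|\phi\|_{H^2} \le C(\|\Delta\phi\| + \|\phi\| + \|\partial_n\phi\|_{H^{1/2}(\Gamma)})$.
	\item[(L3)] If $\Delta\phi \in H^1(\Omega)$, then $\phi \in H^3_{\mathrm{loc}}(\Omega)$.
\end{itemize}

Let $P$ be the orthogonal projection of $\bm L^2(\Omega)$ onto $\bm H_\sigma$, and let $Q = I - P$.
Then $Q\bm w = \nabla q$, where $q \in H^1(\Omega)$ has mean zero and $(\nabla q, \nabla\phi) = (\bm w, \nabla\phi)$ for all $\phi \in H^1(\Omega)$.
If $\bm w \in \bm H^1(\Omega)$, this says that $\Delta q = \dv\bm w$ and $\partial_n q = \bm w\cdot\bm n$.
So (L2) gives
\begin{equation} \label{eq:Q}
	q \in H^2(\Omega), \qquad \|Q\bm w\|_{H^1} \le C\|\bm w\|_{H^1}, \qquad P\bm w \in \bm V_\sigma \qquad \forall \bm w \in \bm H^1(\Omega).
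\end{equation}
In particular $\bm V_\sigma$ is dense in $\bm H_\sigma$.

The Stokes operator $A$ is defined weakly.
Its domain $D(A)$ consists of those $\bm v \in \bm V_\sigma$ for which there is $A\bm v \in \bm H_\sigma$ with
\begin{equation} \label{eq:A}
	(\nabla\bm v, \nabla\bm w) = (A\bm v, \bm w) \qquad \forall \bm w \in \bm V_\sigma.
\end{equation}
The choice $\bm w = \bm v$ gives $\|\bm v\|_{H^1} \le C\|A\bm v\|$.
By the Lax--Milgram theorem, $I + \delta A : D(A) \to \bm H_\sigma$ is bijective for each $\delta > 0$.

\section{$H^2$-regularity for the stationary problem}
Our main theorem is \cite[Theorem 3.1]{FK} when $0 < \epsilon \le 1$ and \cite[Corollary 3.1]{FK} when $\epsilon = 0$.

\begin{thm} \label{thm:main}
	Let $\bm f \in \bm L^2(\Omega)$, $0 \le g \in H^1_0(\Omega)$ and $\epsilon \ge 0$.
	Then the solution $\bm u_\epsilon$ of \eqref{eq:VI} belongs to $\bm H^2(\Omega)$, satisfies $(\nabla\bm u_\epsilon\,\bm n)_\tau = \bm 0$ a.e.\ on $\Gamma$, and obeys
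	\begin{equation*}
		\|\bm u_\epsilon\|_{H^2} \le C(\|\bm f\| + \|g\|_{H^1})
	\end{equation*}
	with $C$ depending only on $\Omega$.
\end{thm}

We deduce it from two properties of the linear operator $A$.

\begin{prop} \label{prop:key}
	Let $\bm v \in D(A)$.

	(i) We have $\bm v \in \bm H^2(\Omega)$, $(\nabla\bm v\,\bm n)_\tau = \bm 0$ a.e.\ on $\Gamma$, $A\bm v + \Delta\bm v \in \bm H^1(\Omega)$, and
	\begin{equation*}
		\|\bm v\|_{H^2} + \|A\bm v + \Delta\bm v\|_{H^1} \le C\|A\bm v\|.
	\end{equation*}

	(ii) If also $A\bm v \in \bm H^1(\Omega)$, then for all $0 \le g \in H^1_0(\Omega)$ and $\epsilon > 0$,
	\begin{equation*}
		(g\bm\beta_\epsilon(\nabla\bm v), \nabla A\bm v) \ge -C\|g\|_{H^1}\|A\bm v\|.
	\end{equation*}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
	For any $\bm u \in \bm V_\sigma$ and $\delta > 0$, let $\bm v_\delta = (I + \delta A)^{-1}\bm u$.
	Then $A\bm v_\delta = (\bm u - \bm v_\delta)/\delta \in \bm V_\sigma$.
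	If $\epsilon > 0$, convexity and Proposition \ref{prop:key}(ii) give
	\begin{equation*}
		j_\epsilon(\bm v_\delta) - j_\epsilon(\bm u) \le -\delta\,(g\bm\beta_\epsilon(\nabla\bm v_\delta), \nabla A\bm v_\delta) \le C\delta\|g\|_{H^1}\|A\bm v_\delta\|.
	\end{equation*}
	Letting $\epsilon \to 0$ with $\bm u$ and $\delta$ fixed, we see that the inequality between the outer terms holds for $\epsilon = 0$ too.

	Now take $\bm u = \bm u_\epsilon$, insert $\bm v = \bm v_\delta$ in \eqref{eq:VI}, and divide by $\delta$.
	With $M := \|\bm f\| + C\|g\|_{H^1}$ we obtain
	\begin{equation*}
		\|A\bm v_\delta\|^2 + \delta\|\nabla A\bm v_\delta\|^2 = (\nabla\bm u, \nabla A\bm v_\delta) \le M\|A\bm v_\delta\|,
	\end{equation*}
	where the equality comes from $\bm u = \bm v_\delta + \delta A\bm v_\delta$ and \eqref{eq:A}.
	Therefore $\|A\bm v_\delta\| \le M$ and $\|\nabla(\bm u - \bm v_\delta)\|^2 \le \delta M^2$.
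	Along a sequence $\delta \to 0$, the fields $A\bm v_\delta$ converge weakly in $\bm H_\sigma$, while $\bm v_\delta \to \bm u$ in $\bm V_\sigma$.
	Passing to the limit in \eqref{eq:A} shows that $\bm u \in D(A)$ and $\|A\bm u\| \le M$.
	Proposition \ref{prop:key}(i) now gives all the assertions.
\end{proof}

It remains to prove Proposition \ref{prop:key}.

\subsection{An identity for gradient test functions}
Since $\Gamma$ is of class $C^{3,1}$, we can fix an extension $\bm N \in C^{2,1}(\overline\Omega)^d$ of $\bm n$.
Define
\begin{equation*}
	(K\bm a)_i = \partial_j(a_iN_j - a_jN_i), \qquad R\bm v = K\big((\bm v\cdot\nabla)\bm N\big).
\end{equation*}
The operator $R$ has order one and Lipschitz coefficients, so
\begin{equation} \label{eq:R}
	\|R\bm v\| \le C\|\bm v\|_{H^1}, \qquad \|R\bm v\|_{H^1} \le C\|\bm v\|_{H^2}.
\end{equation}

\begin{lem} \label{lem:identity}
	If $\bm v \in \bm V_\sigma$, $q \in H^2(\Omega)$ and $\partial_n q = 0$ on $\Gamma$, then $(\nabla\bm v, \nabla^2 q) = -(R\bm v, \nabla q)$.
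\end{lem}
\begin{proof}
	Let $\bm a \in \bm V$.
	Since the matrix $(a_iN_j - a_jN_i)$ is antisymmetric, $\dv K\bm a = 0$ in distributions.
	For the same reason, integration by parts gives
	\begin{equation} \label{eq:K}
		(K\bm a, \nabla\phi) = \int_\Gamma (a_in_j - a_jn_i)\,n_j\,\partial_i\phi\,ds = \int_\Gamma \bm a\cdot\nabla\phi\,ds \qquad \forall \phi \in H^2(\Omega).
	\end{equation}
	We may take $\bm a = \bm v$ here.
	We may also take $\bm a = (\bm v\cdot\nabla)\bm N$: indeed $2\bm a\cdot\bm n = \bm v\cdot\nabla|\bm N|^2 = 0$ on $\Gamma$, because $\bm v$ is tangential and $|\bm N| = 1$ there.

	First let $q \in C^\infty(\overline\Omega)$, with no boundary condition.
	Green's formula, $(\bm v, \nabla\Delta q) = 0$ and \eqref{eq:K} yield
	\begin{align*}
		(\nabla\bm v, \nabla^2 q) = \int_\Gamma v_iN_j\,\partial_i\partial_j q\,ds
		&= \int_\Gamma \bm v\cdot\nabla(\bm N\cdot\nabla q)\,ds - \int_\Gamma \big((\bm v\cdot\nabla)\bm N\big)\cdot\nabla q\,ds \\
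		&= (K\bm v, \nabla(\bm N\cdot\nabla q)) - (R\bm v, \nabla q).
	\end{align*}
	The first and last expressions are continuous in $q \in H^2(\Omega)$, so by density they agree for all such $q$.
	If $\partial_n q = 0$, then $\bm N\cdot\nabla q \in H^1_0(\Omega)$, and the term with $K\bm v$ vanishes because $\dv K\bm v = 0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}(i)}
Let $\bm w \in \bm V$.
By \eqref{eq:Q}, $\bm w = P\bm w + \nabla q$ with $P\bm w \in \bm V_\sigma$, $q \in H^2(\Omega)$ and $\partial_n q = 0$.
We apply \eqref{eq:A} to the first part and Lemma \ref{lem:identity} to the second:
\begin{equation} \label{eq:laplace}
	(\nabla\bm v, \nabla\bm w) = (A\bm v, P\bm w) - (R\bm v, Q\bm w) = (A\bm v - QR\bm v, \bm w) \qquad \forall \bm w \in \bm V.
\end{equation}
Taking $\bm w$ with compact support gives $-\Delta\bm v = A\bm v - QR\bm v$, which is \eqref{eq:formula}.
Hence $\|\Delta\bm v\| \le C\|A\bm v\|$ by \eqref{eq:R}.

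The scalar function $\psi = \bm v\cdot\bm N$ lies in $H^1_0(\Omega)$ and satisfies
\begin{equation*}
	\Delta\psi = \Delta\bm v\cdot\bm N + 2\nabla\bm v : \nabla\bm N + \bm v\cdot\Delta\bm N.
\end{equation*}
By (L1), $\|\psi\|_{H^2} \le C\|A\bm v\|$.

Next, \eqref{eq:laplace} says that $\langle\partial_n\bm v, \bm w\rangle = 0$ for all $\bm w \in \bm V$.
Since $\bm z - (\bm z\cdot\bm N)\bm N \in \bm V$ for every $\bm z \in \bm H^1(\Omega)$, this and the product rule give
\begin{equation} \label{eq:neumann}
	\partial_n\bm v = (\bm n\cdot\partial_n\bm v)\,\bm n = (\partial_n\psi - \bm v\cdot\partial_n\bm N)\,\bm n \quad\text{in } \bm H^{-1/2}(\Gamma).
\end{equation}
By the trace theorem, the last expression lies in $\bm H^{1/2}(\Gamma)$, with norm at most $C\|A\bm v\|$.
Applying (L2) to each component of $\bm v$, we get $\bm v \in \bm H^2(\Omega)$ and $\|\bm v\|_{H^2} \le C\|A\bm v\|$.
Now $\partial_n\bm v = \nabla\bm v\,\bm n$ is an ordinary trace, and its tangential part vanishes by \eqref{eq:neumann}.
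Finally, \eqref{eq:Q} and \eqref{eq:R} give
\begin{equation*}
	\|A\bm v + \Delta\bm v\|_{H^1} = \|QR\bm v\|_{H^1} \le C\|\bm v\|_{H^2} \le C\|A\bm v\|.
\end{equation*}
This proves (i). \qed

\subsection{Proof of Proposition \ref{prop:key}(ii)}
Both sides of the inequality are continuous in $g \in H^1(\Omega)$.
Every non-negative element of $H^1_0(\Omega)$ is an $H^1$-limit of non-negative functions in $C_0^\infty(\Omega)$, so we may assume $0 \le g \in C_0^\infty(\Omega)$.
Put $\bm r = A\bm v + \Delta\bm v$.
By (i), $\Delta\bm v = \bm r - A\bm v \in \bm H^1(\Omega)$, and so $\bm v \in \bm H^3_{\mathrm{loc}}(\Omega)$ by (L3).
We substitute $\nabla A\bm v = \nabla\bm r - \partial_k\partial_k\nabla\bm v$ and integrate by parts in $x_k$:
\begin{align*}
	(g\bm\beta_\epsilon(\nabla\bm v), \nabla A\bm v)
	&= (g\bm\beta_\epsilon(\nabla\bm v), \nabla\bm r) + \big((\partial_k g)\bm\beta_\epsilon(\nabla\bm v), \partial_k\nabla\bm v\big) + \big(g\bm\beta_\epsilon'(\nabla\bm v)\partial_k\nabla\bm v, \partial_k\nabla\bm v\big) \\
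	&\ge -\|g\|\,\|\nabla\bm r\| - \|\nabla g\|\,\|\nabla^2\bm v\|,
\end{align*}
where we used \eqref{eq:beta}.
By (i), the last line is at least $-C\|g\|_{H^1}\|A\bm v\|$.
This proves (ii), and with it Theorem \ref{thm:main}. \qed

\begin{rem}
	(i) The slip condition enters in \eqref{eq:laplace}, where $P\bm w$ must be an admissible test function.
	That step fails for the no-slip condition, since $P$ does not preserve $\bm H^1_0(\Omega)$.

	(ii) The condition $g = 0$ on $\Gamma$ is used only in the last integration by parts.
	As in \cite{FK}, a positive constant yield stress is not covered.
\end{rem}

\section{$H^2$-regularity for the non-stationary problem} \label{sec:evolution}
Now let $\nu > 0$ be arbitrary, fix $T > 0$, and write $B\bm v = (\bm v\cdot\nabla)\bm v$.
By a \emph{strong solution} on $(0, T_*)$ we mean a function
\begin{equation*}
	\bm u \in H^1(0, T_*; \bm H_\sigma) \cap C([0, T_*]; \bm V_\sigma) \cap L^2(0, T_*; \bm H^2(\Omega))
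\end{equation*}
such that, for a.a.\ $t \in (0, T_*)$,
\begin{equation} \label{eq:PVI}
	(\bm u' + B\bm u - \bm f, \bm v - \bm u) + \nu(\nabla\bm u, \nabla(\bm v - \bm u)) + (g, |\nabla\bm v| - |\nabla\bm u|) \ge 0 \qquad \forall \bm v \in \bm V_\sigma.
\end{equation}
In this section $\bm u_0$ denotes the initial value.
The next two statements are \cite[Theorems 4.1 and 4.2]{FK}.

\begin{thm} \label{thm:lipschitz}
	Let $\bm f \in W^{1,1}(0, T; \bm L^2(\Omega))$ and $0 \le g \in H^1(0, T; L^2(\Omega)) \cap L^\infty(0, T; H^1_0(\Omega))$.
	Let $\bm u_0 \in \bm V_\sigma \cap \bm H^2(\Omega)$ satisfy $(\nabla\bm u_0\,\bm n)_\tau = \bm 0$ on $\Gamma$ and, for some $\bm f^* \in \bm L^2(\Omega)$,
	\begin{equation} \label{eq:compatibility}
		(-\nu\Delta\bm u_0 + B\bm u_0 - \bm f(0) - \bm f^*, \bm v - \bm u_0) + (g(0), |\nabla\bm v| - |\nabla\bm u_0|) \ge 0 \qquad \forall \bm v \in \bm V_\sigma.
	\end{equation}
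	Then for some $T_* \in (0, T]$, with $T_* = T$ if $d = 2$, there is a unique strong solution with $\bm u(0) = \bm u_0$, and
	\begin{equation*}
		\bm u \in W^{1,\infty}(0, T_*; \bm H_\sigma) \cap H^1(0, T_*; \bm V_\sigma) \cap L^\infty(0, T_*; \bm H^2(\Omega)).
	\end{equation*}
\end{thm}

\begin{thm} \label{thm:strong}
	Let $\bm f \in L^2(0, T; \bm L^2(\Omega))$, $0 \le g \in W^{1,1}(0, T; L^2(\Omega)) \cap L^2(0, T; H^1_0(\Omega))$ and $\bm u_0 \in \bm V_\sigma$.
	Then for some $T_* \in (0, T]$, with $T_* = T$ if $d = 2$, there is a unique strong solution with $\bm u(0) = \bm u_0$.
\end{thm}

\begin{rem} \label{rem:frozen}
	At a fixed time, \eqref{eq:PVI} is \eqref{eq:VI} with $\epsilon = 0$ and data $(\bm f - \bm u' - B\bm u)/\nu$ and $g/\nu$.
	By Theorem \ref{thm:main}, the solutions above satisfy $(\nabla\bm u\,\bm n)_\tau = \bm 0$ on $\Gamma$ for a.a.\ $t$.
	Under this boundary condition the viscous term in \eqref{eq:PVI} equals $-\nu(\Delta\bm u, \bm v - \bm u)$, which is how it is written in \cite{FK}.
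\end{rem}

We use the identity $((\bm v\cdot\nabla)\bm w, \bm w) = 0$ for $\bm v, \bm w \in \bm V_\sigma$, and the following consequences of the H\"older and Gagliardo--Nirenberg inequalities:
\begin{equation} \label{eq:B}
	\|B\bm v\| \le C\|\bm v\|_{H^1}^{3/2}\|\bm v\|_{H^2}^{1/2} \quad (d = 2, 3), \qquad
	\|B\bm v\| \le C\|\bm v\|^{1/2}\|\bm v\|_{H^1}\|\bm v\|_{H^2}^{1/2} \quad (d = 2).
\end{equation}

\subsection{A stability estimate}
\begin{lem} \label{lem:stability}
	For $i = 1, 2$, let $\bm u_i$ be a strong solution on $(0, T_*)$ with data $\bm f_i$ and $g_i$ that are square integrable on $(0, T_*)\times\Omega$.
	Suppose that $\bm u_1(0) = \bm u_2(0)$ and $\sup_t\|\nabla\bm u_2(t)\| \le M$.
	Then $\bm w = \bm u_1 - \bm u_2$ satisfies
	\begin{equation*}
		\|\bm w\|_{L^\infty(0, T_*; L^2)} + \|\nabla\bm w\|_{L^2(0, T_*; L^2)}
		\le C_M\big(\|\bm f_1 - \bm f_2\|_{L^1(0, T_*; L^2)} + \|g_1 - g_2\|_{L^2(0, T_*; L^2)}\big),
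	\end{equation*}
	where $C_M = C(\Omega, \nu, T, M)$.
\end{lem}
\begin{proof}
	We have
	\begin{equation*}
		|(B\bm u_1 - B\bm u_2, \bm w)| = |((\bm w\cdot\nabla)\bm u_2, \bm w)| \le M\|\bm w\|_{L^3}\|\bm w\|_{L^6} \le CM\|\bm w\|^{1/2}\|\nabla\bm w\|^{3/2}.
	\end{equation*}
	Test the inequality for each solution with the other solution, and add.
	The yield terms contribute at most $\|g_1 - g_2\|\,\|\nabla\bm w\|$, so Young's inequality gives
	\begin{equation*}
		\frac{d}{dt}\|\bm w\|^2 + \nu\|\nabla\bm w\|^2 \le CM^4\|\bm w\|^2 + 2\|\bm f_1 - \bm f_2\|\sup_t\|\bm w\| + C\|g_1 - g_2\|^2.
	\end{equation*}
	Apply Gronwall's lemma, and absorb $\sup_t\|\bm w\|$ by Young's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:strong}}
Uniqueness follows from Lemma \ref{lem:stability}.
We prove existence in three steps.

\textbf{Step 1: approximation.}
The operator $A^{-1}$ is compact and self-adjoint on $\bm H_\sigma$.
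Hence $\bm H_\sigma$ has an orthonormal basis of eigenfunctions of $A$.
By \eqref{eq:A}, it is also an orthogonal basis of $\bm V_\sigma$ for the inner product $(\nabla\cdot, \nabla\cdot)$.
Let $\bm E_m$ be the span of its first $m$ elements, and let $\epsilon = 1/m$.
Define $\bm u_m(t) \in \bm E_m$ by the ordinary differential equation
\begin{equation} \label{eq:galerkin}
	(\bm u_m' + \nu A\bm u_m + B\bm u_m - \bm f, \bm w) + (g\bm\beta_\epsilon(\nabla\bm u_m), \nabla\bm w) = 0 \qquad \forall \bm w \in \bm E_m,
\end{equation}
with $\bm u_m(0)$ the orthogonal projection of $\bm u_0$ onto $\bm E_m$.
For $\bm w = \bm u_m$ the convection term vanishes and the last term is non-negative.
So $\bm u_m$ exists on $[0, T]$ and is bounded in $L^\infty(0, T; \bm H_\sigma) \cap L^2(0, T; \bm V_\sigma)$.
Here and below, bounds are uniform in $m$.

\textbf{Step 2: a priori estimates.}
Take $\bm w = A\bm u_m \in \bm E_m$ and put $y = 1 + \|\nabla\bm u_m\|^2$.
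Proposition \ref{prop:key}(ii) gives
\begin{equation*}
	\tfrac12 y' + \nu\|A\bm u_m\|^2 \le (\|\bm f\| + C\|g\|_{H^1} + \|B\bm u_m\|)\,\|A\bm u_m\|.
\end{equation*}
By \eqref{eq:B}, Proposition \ref{prop:key}(i) and Young's inequality,
\begin{equation} \label{eq:ode}
	y' + \nu\|A\bm u_m\|^2 \le C(\|\bm f\|^2 + \|g\|_{H^1}^2) +
	\begin{cases}
		C\|\bm u_m\|^2\|\nabla\bm u_m\|^2\,y & (d = 2), \\
		Cy^3 & (d = 3).
	\end{cases}
\end{equation}
Also $y(0) \le y_0 := 1 + \|\nabla\bm u_0\|^2$.
If $d = 2$, Step 1 and Gronwall's lemma bound $y$ on $[0, T]$, and we set $T_* = T$.
If $d = 3$, then $(y^{-2})' \ge -a$, where $a = C(1 + \|\bm f\|^2 + \|g\|_{H^1}^2) \in L^1(0, T)$.
We choose $T_*$ with $\int_0^{T_*} a\,dt \le y_0^{-2}/2$ and get $y^2 \le 2y_0^2$ on $[0, T_*]$.
In both cases \eqref{eq:ode} bounds $\bm u_m$ in $L^\infty(0, T_*; \bm V_\sigma) \cap L^2(0, T_*; \bm H^2(\Omega))$.
Consequently $A\bm u_m$ and $B\bm u_m$ are bounded in $L^2(0, T_*; \bm L^2(\Omega))$.

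Next take $\bm w = \bm u_m'$:
\begin{equation*}
	\|\bm u_m'\|^2 + \frac{d}{dt}(g, |\nabla\bm u_m|_\epsilon) = (g', |\nabla\bm u_m|_\epsilon) + (\bm f - \nu A\bm u_m - B\bm u_m, \bm u_m').
\end{equation*}
Here $g \in W^{1,1}(0, T; L^2(\Omega))$, and $|\nabla\bm u_m|_\epsilon$ is bounded in $C([0, T_*]; L^2(\Omega))$.
Integration in time therefore bounds $\bm u_m'$ in $L^2(0, T_*; \bm H_\sigma)$.

\textbf{Step 3: passage to the limit.}
By weak compactness and the Aubin--Lions theorem \cite[Corollary 4]{Sim}, a subsequence satisfies
\begin{align*}
	\bm u_m &\rightharpoonup \bm u \quad\text{weakly in } H^1(0, T_*; \bm H_\sigma) \cap L^2(0, T_*; \bm H^2(\Omega)), \\
	\bm u_m &\to \bm u \quad\text{strongly in } C([0, T_*]; \bm H_\sigma) \cap L^2(0, T_*; \bm V_\sigma).
\end{align*}
Thus $\bm u(0) = \bm u_0$.
The space in the first line embeds in $C([0, T_*]; \bm H^1(\Omega))$, so $\bm u \in C([0, T_*]; \bm V_\sigma)$.
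Moreover $B\bm u_m \to B\bm u$ in $L^1((0, T_*)\times\Omega)$, and hence weakly in $L^2((0, T_*)\times\Omega)$.

Fix $\bm v \in \bm E_k$.
For $m \ge k$ take $\bm w = \bm v - \bm u_m$ in \eqref{eq:galerkin}.
Convexity gives
\begin{equation*}
	(\bm u_m' + B\bm u_m - \bm f, \bm v - \bm u_m) + \nu(\nabla\bm u_m, \nabla(\bm v - \bm u_m)) + (g, |\nabla\bm v|_\epsilon - |\nabla\bm u_m|_\epsilon) \ge 0.
\end{equation*}
Integrate over an arbitrary subinterval of $(0, T_*)$ and let $m \to \infty$, using $0 \le |\bm X|_\epsilon - |\bm X| \le \epsilon$.
This proves the inequality in \eqref{eq:PVI} for this $\bm v$ and a.a.\ $t$.
One null set serves for a countable subset of $\bigcup_k\bm E_k$ that is dense in $\bm V_\sigma$, and then by continuity for all $\bm v \in \bm V_\sigma$. \qed

\subsection{Proof of Theorem \ref{thm:lipschitz}}
Theorem \ref{thm:strong} provides a unique strong solution $\bm u$.
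We compare it with its time translates, as is customary for monotone evolution equations.
For $t < 0$ set
\begin{equation*}
	\bm u(t) = \bm u_0, \qquad \bm f(t) = \bm f(0) + \bm f^*, \qquad g(t) = g(0).
\end{equation*}
By Green's formula and the boundary condition on $\bm u_0$, \eqref{eq:compatibility} says exactly that \eqref{eq:PVI} holds for $t < 0$.
So for each $h > 0$, the function $\bm u(\cdot - h)$ is a strong solution on $(0, T_*)$ with data $\bm f(\cdot - h)$, $g(\cdot - h)$ and initial value $\bm u_0$.
Furthermore,
\begin{align*}
	\|\bm f - \bm f(\cdot - h)\|_{L^1(0, T; L^2)} &\le h\big(\|\bm f^*\| + \|\bm f'\|_{L^1(0, T; L^2)}\big), \\
	\|g - g(\cdot - h)\|_{L^2(0, T; L^2)} &\le h\|g'\|_{L^2(0, T; L^2)}.
\end{align*}
By Lemma \ref{lem:stability}, $(\bm u - \bm u(\cdot - h))/h$ is bounded in $L^\infty(0, T_*; \bm H_\sigma) \cap L^2(0, T_*; \bm V_\sigma)$, uniformly in $h$.
Hence $\bm u'$ belongs to this space.
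Finally, Theorem \ref{thm:main}, applied as in Remark \ref{rem:frozen}, and \eqref{eq:B} give
\begin{equation*}
	\|\bm u\|_{H^2} \le C\big(\|\bm f\| + \|\bm u'\| + \|g\|_{H^1} + \|\bm u\|_{H^1}^3\big) + \tfrac12\|\bm u\|_{H^2} \quad\text{for a.a.\ } t \in (0, T_*).
\end{equation*}
The terms in parentheses are essentially bounded in $t$, so $\bm u \in L^\infty(0, T_*; \bm H^2(\Omega))$. \qed

\end{document}
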